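# Infinitely many synchronising groups of diagonal type

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that, for every simple Suzuki group $T=\mathrm{Sz}(q)$, the group $T\times T$ acting on $T$ is separating, and hence synchronising. Previously only two simple groups were known to have this property, both by computer-assisted proofs. Our proof uses no computer.

## 1. Introduction

A permutation group $G$ on a finite set $V$ is *synchronising* if, for every non-bijective map $f:V\to V$, the semigroup $\langle G,f\rangle$ contains a constant map. A transitive group $G$ is *separating* if, whenever $A,B\subseteq V$ satisfy $|A|,|B|>1$ and $|A||B|=|V|$, some $G$-image of $A$ is disjoint from $B$. Separating groups are synchronising, and both properties pass to overgroups. See [1, 5].

A synchronising group is primitive of affine, almost simple or diagonal type. The first two types contain well-known infinite families of examples. For the diagonal type, the following was known.

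* Bray, Cai, Cameron, Spiga and Zhang [4] proved that a synchronising group of diagonal type has socle $T\times T$. Here $T$ is a nonabelian simple group, and the socle acts on $T$ by left and right multiplication. They also proved that synchronisation and separation are equivalent for these groups.
* Neumann [11] observed that $T\times T$ is not synchronising if $T$ has an exact factorisation into proper subgroups.
* Bamberg, Giudici, Lansdown and Royle [2] found the first synchronising examples, $T=\mathrm{PSL}(2,13)$ and $T=\mathrm{PSL}(2,17)$, using clique searches and integer programming.

To my knowledge, no further example has been found, and it has remained open whether there are infinitely many. Cameron's survey of September 2026 [5] refers only to [2] for examples.

One difficulty is that a proof must exclude sharply transitive subsets in every nontrivial, nonregular transitive action of $T$. This can be hard even for a single action; see [3, 10]. It must also exclude pairs $A,B$ in which neither set is a coset of a subgroup.

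**Theorem.** *Let $T=\mathrm{Sz}(q)$, where $q=2^{2h+1}\ge 8$. Then $T\times T$, acting on $T$, is separating. Hence every primitive group of diagonal type with socle $\mathrm{Sz}(q)^2$ is synchronising. In particular, there are infinitely many synchronising groups of diagonal type.*

Section 7 gives consequences for Cayley graphs and sharply transitive sets. We do not resolve the question about $\mathrm{PSL}(2,q)$ posed in [2, Problem 1.3].

**Method and credit.** We start from the double count by which Dobson, Hujdurović, Milanič and Verret [7, Theorem 3.1] characterise vertex-transitive CIS graphs. If a clique and a stable set have sizes whose product is the number of vertices, then all their translates meet exactly once. For $T\times T$ this yields Delsarte's design-orthogonality [6], which is also used in [2].

The main new step turns these exact intersections into tilings of the cyclic group $\mathbb F_q^\times$. This attaches two integers $d$ and $e$ to a hypothetical pair $A,B$.

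* A product identity shows that $d>1$. It is modelled on Segre's lemma of tangents, as used by Eberhard [8] for $\mathrm{PGL}_2$.
* Fong's lemma [9] shows that $e$ is even. This step is in the spirit of the modular obstructions of Müller and Nagy [10].
* Character inequalities, a third-moment identity and a congruence exclude all remaining values.

## 2. The double count

In this section $T$ is any finite group. For $S\subseteq T$ and a representation $\rho$, write $\rho(S)=\sum_{s\in S}\rho(s)$. We say that the character of $\rho$ *kills* $S$ if $\rho(S)=0$.

**Lemma 1.** *Let $A,B\subseteq T$ with $|A||B|=|T|$. The following are equivalent.*

1. *$gAg'\cap B\ne\emptyset$ for all $g,g'\in T$.*
2. *$|gAg'\cap B|=1$ for all $g,g'\in T$.*
3. *No nonidentity element of $A^{-1}A$ is conjugate to an element of $B^{-1}B$.*

*If they hold, every nontrivial irreducible character of $T$ kills $A$ or kills $B$.*

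*Proof.* For each $(a,b)\in A\times B$ there are $|T|$ pairs $(g,g')$ with $gag'=b$. So the average of $|gAg'\cap B|$ is $|A||B|/|T|=1$. Condition 1 says that all these numbers are at least $1$, and condition 3 says that all are at most $1$. Each is therefore equivalent to condition 2.

Condition 2 says that, for every $g\in T$,
$$\sum_{a\in A,\ b\in B}a^{-1}gb=\sum_{t\in T}t$$
in $\mathbb ZT$. Thus $\rho(A)^*\rho(g)\rho(B)=0$ for every nontrivial irreducible unitary representation $\rho$ and every $g$. If $\rho(B)\neq0$, the translates of its image span the representation space, so $\rho(A)=0$. ∎

For a class function $\phi$ and a nonempty set $S\subseteq T$, put
$$\phi[S]=\frac1{|S|}\sum_{s,t\in S}\phi(s^{-1}t).$$
This is linear in $\phi$, preserves pointwise inequalities, and satisfies $1[S]=|S|$. In particular,
$$\phi\ge -c\quad\Longrightarrow\quad \phi[S]\ge\phi(1)-c(|S|-1).\tag{1}$$

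If $\chi$ is the character of a unitary representation $\rho$, then $\chi[S]=\operatorname{tr}(\rho(S)^*\rho(S))/|S|$. So $\chi[S]\ge0$, with equality exactly when $\chi$ kills $S$. Column orthogonality gives
$$\sum_{\chi\in\operatorname{Irr}T}\chi[S]\,\chi(1)=|T|,\qquad \sum_{\chi\in\operatorname{Irr}T}\chi[S]\,\overline{\chi(g)}\ge0\quad(g\in T).\tag{2}$$
Finally, by Fourier inversion, a nonempty set killed by every nontrivial irreducible character is all of $T$.

## 3. Facts about the Suzuki groups

From now on $T=\mathrm{Sz}(q)$. Put
$$r=\sqrt{2q},\qquad k=q-1,\qquad n=q^2+1,\qquad n_\pm=q\pm r+1.$$
Then $r\geq4$ is a power of $2$, $2r\mid q$, $n=n_+n_-$, and $|T|=q^2kn$. We use the following standard facts, due to Suzuki [12] and, for the geometry, Tits [13].

**(S1) The ovoid.** The group $T\le\mathrm{Sp}_4(q)$ acts 2-transitively on a set $\Omega$ of $n$ one-dimensional subspaces of $\mathbb F_q^4$. No two distinct members of $\Omega$ are orthogonal. The stabiliser $T_x$ is a Frobenius group, with kernel $U_x$ of order $q^2$ and cyclic complement of order $k$. Its action on $x$ gives a homomorphism onto $F=\mathbb F_q^\times$ with kernel $U_x$. We call the image of $g\in T_x$ its *multiplier* at $x$.

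**(S2) Conjugacy classes.** There is one class of involutions, of size $|T|/q^2$, and there are two classes of elements of order $4$. Each of these elements lies in exactly one $U_x$. Every other nonidentity element is conjugate into exactly one of three cyclic subgroups $K,K_+,K_-$, of orders $k,n_+,n_-$. We call this subgroup its *type*. Elements of the three types fix $2,0,0$ points of $\Omega$, respectively. The proportion of elements of type $K_\pm$ is $(n_\pm-1)/(4n_\pm)$.

**(S3) Subgroups.** Every proper subgroup lies in a subgroup of order $q^2k$, $2k$, $4n_+$ or $4n_-$, or in a subgroup $\mathrm{Sz}(q_0)$ with $q_0^3\le q$. In the last case $|\mathrm{Sz}(q_0)|<q_0^5<n$. None of these orders is divisible by $n$, so **no proper subgroup of $T$ is transitive on $\Omega$**.

**(S4) Characters.** Let $\theta,\varphi,\psi$ range over the nontrivial linear characters of $K\cong F$, $K_+$ and $K_-$, respectively. Write $\varphi^*=\varphi+\varphi^{-1}+\varphi^q+\varphi^{-q}$, and define $\psi^*$ likewise. The nontrivial irreducible characters of $T$ are as follows.

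| | identity | order 2 | order 4 | type $K$ | type $K_+$ | type $K_-$ |
|---|---|---|---|---|---|---|
| $\mathrm{St}$ | $q^2$ | $0$ | $0$ | $1$ | $-1$ | $-1$ |
| $X_\theta$ | $n$ | $1$ | $1$ | $\theta+\theta^{-1}$ | $0$ | $0$ |
| $Y_\varphi$ | $kn_-$ | $r-1$ | $-1$ | $0$ | $-\varphi^*$ | $0$ |
| $Z_\psi$ | $kn_+$ | $-r-1$ | $-1$ | $0$ | $0$ | $-\psi^*$ |
| $W_1$ | $rk/2$ | $-r/2$ | $\pm ir/2$ | $0$ | $1$ | $-1$ |
| $W_2$ | $rk/2$ | $-r/2$ | $\mp ir/2$ | $0$ | $1$ | $-1$ |

The two signs refer to the two classes of elements of order $4$. Each character $X$ arises from two parameters $\theta$, and each $Y$ or $Z$ arises from four parameters. The permutation character on $\Omega$ is $1+\mathrm{St}$.

We record some consequences, writing class functions as rows of this table. Put
$$W=W_1+W_2=(rk,-r,0,0,2,-2).$$
Since $W_2=\overline{W_1}$, we have $W_1[S]=W_2[S]$ for every $S$. Direct inspection gives
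$$1+\mathrm{St}+\sum_{\theta\ne1}X_\theta=k\,(n,1,1,0,0,0),\tag{3}$$
$$1-\mathrm{St}-W-\sum_{\psi\ne1}Z_\psi=n_-\,(-kn_+,\ r+1,\ 1,0,0,0).\tag{4}$$
The sums here run over parameters, not over distinct characters. Since $\varphi^*$ and $\psi^*$ are real and at most $4$, we also have the pointwise inequalities
$$Y_\varphi\ge \mathrm{St}-1-W,\qquad Z_\psi\ge\mathrm{St}-1+W.\tag{5}$$
Finally, using $k^2-n=-2q$ and $r^2=2q$,
$$\langle W^3,1\rangle=\frac{r^3k^2}{q^2n}-\frac{r^3}{q^2}+2\Big(\frac1{n_-}-\frac1{n_+}\Big)=-\frac{4r}{n}+\frac{4r}{n}=0.\tag{6}$$

## 4. From exact intersections to tilings

**Standing assumption.** Suppose that $T\times T$ is not separating. Then there are sets $A,B$ with $|A|,|B|>1$ that satisfy the conditions of Lemma 1.

Condition 3 is symmetric in $A$ and $B$, so we may assume that $\mathrm{St}$ kills $A$. Replacing $A$ by $a^{-1}A$ for some $a\in A$, we may also assume that $1\in A$.

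Since $\mathrm{St}$ kills $A$, the permutation matrices of the elements of $A$ sum to a constant matrix. So, for all $x,y\in\Omega$, exactly $\lambda=|A|/n$ elements of $A$ send $x$ to $y$.

Choose a nonzero vector $v_x$ in each $x\in\Omega$, and define $\mu(g,x)\in F$ by
$$gv_x=\mu(g,x)v_{gx}.$$
For $S\subseteq T$, let $S_{xy}$ be the multiset
$$\{\mu(s,x):s\in S,\ sx=y\},$$
regarded as an element of the group ring $\mathbb Z[F]$.

**Lemma 2.** *There are positive integers $d,m,e$, with $dm=k$ and $e$ a power of $2$ (possibly $1$), such that:*

* *every $A_{xy}$ consists of $d$ distinct elements, each with multiplicity $e$;*
* *every nonempty $B_{xy}$ has exactly $m$ distinct elements.*

*Moreover,*
$$|A|=edn,\qquad |B|=mq^2/e.\tag{7}$$

*Proof.* Let $\theta$ be a nontrivial character of $F$. The monomial representation in which $g$ has entry $\theta(\mu(g,x))$ in position $(gx,x)$ has character $X_\theta$. By Lemma 1, either $\theta(A_{xy})=0$ for all $x,y$, or $\theta(B_{xy})=0$ for all $x,y$.

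Take any $\alpha=A_{xy}$ and any nonempty $\beta=B_{x'y'}$, with supports $P$ and $Q$. Every nontrivial character of $F$ vanishes on $\alpha\beta$, so
$$\alpha\beta=c\sum_{u\in F}u\quad\text{in }\mathbb Z[F],\text{ for some }c>0.\tag{8}$$

We claim that the products $ut$, for $(u,t)\in P\times Q$, are distinct. Otherwise $u'/u=t/t'\ne1$ for some $u,u'\in P$ and $t,t'\in Q$. Then an element of $A^{-1}A\cap T_x$ and an element of $B^{-1}B\cap T_{x'}$ have the same multiplier, and it differs from $1$. After conjugating the second element into $T_x$, both lie in the same nontrivial coset of $U_x$. Such a coset is a single orbit under conjugation by $U_x$, because $T_x$ is Frobenius. This contradicts condition 3 of Lemma 1.

By the claim and (8), $|P||Q|=k$, and the coefficients satisfy $\alpha(u)\beta(t)=c$ for all $(u,t)\in P\times Q$. So $\alpha$ and $\beta$ are constant on their supports.

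Since $\alpha$ and $\beta$ were chosen independently, $d=|P|$ and $m=|Q|$ do not depend on the choices. The multiplicity in $\alpha$ is always $e=\lambda/d$, and (7) follows.

Each $B_{xy}$ has size divisible by $m$. Summing over $y$ gives $m\mid |B|$, so $e\mid q^2$. ∎

Three counts follow.

First, for $a\in A$ and $x\in\Omega$, exactly $e$ elements $a'\in A$ satisfy $a'v_x=av_x$. That is, $|a^{-1}A\cap U_x|=e$. Hence
$$a^{-1}A\text{ contains exactly }(e-1)n\text{ elements of order }2\text{ or }4.\tag{9}$$

Second, (3) and (9) give $|A|+\sum_{\theta\ne1}X_\theta[A]=ken=m|A|$. Summing over the distinct characters $X$, we get
$$\sum_X X[A]=\frac{m-1}{2}\,|A|.\tag{10}$$

Third, for $b\in B$ and $x\in\Omega$, at least $m$ elements of $b^{-1}B$ fix $x$. Hence
$$|B|+\mathrm{St}[B]\ge mn.\tag{11}$$

## 5. Two obstructions

**Lemma 3.** *We have $d>1$.*

*Proof.* Suppose that $d=1$. Then, for each $x,y$, exactly $e$ elements $a\in A$ send $x$ to $y$, and they share one value $\mu(a,x)=\mu_{xy}$.

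The symplectic form $\langle\ ,\ \rangle$ is symmetric, since the characteristic is $2$. Define the nonzero field elements
$$p(x)=\prod_{z\ne x}\langle v_x,v_z\rangle,\qquad c(x)=\prod_{a\in A}\mu(a,x),\qquad c'(x)=\prod_{a\in A}\mu(a^{-1},x).$$
Fix $x,y\in\Omega$, possibly equal. Invariance of the form gives
$$\mu(a,x)\,\langle v_{ax},v_y\rangle=\mu(a^{-1},y)\,\langle v_x,v_{a^{-1}y}\rangle .$$

Multiply these equations over all $a\in A$ with $ax\ne y$. In this product, $ax$ takes each value other than $y$ exactly $e$ times, and $a^{-1}y$ takes each value other than $x$ exactly $e$ times. The $e$ omitted elements satisfy $\mu(a,x)=\mu_{xy}$ and $\mu(a^{-1},y)=\mu_{xy}^{-1}$. Therefore
$$c(x)\,\mu_{xy}^{-e}\,p(y)^e=c'(y)\,\mu_{xy}^{e}\,p(x)^e,$$
that is,
$$\mu_{xy}^{2e}=\frac{c(x)/p(x)^e}{c'(y)/p(y)^e}.$$

Since $2e$ is a power of $2$, raising to the power $2e$ is an automorphism of $F$. So $\mu_{xy}=s(x)/s'(y)$ for some functions $s,s':\Omega\to F$. Since $1\in A$, we have $\mu_{xx}=1$, and so $s=s'$.

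It follows that every $a\in A$ sends $v_x/s(x)$ to $v_{ax}/s(ax)$. The same then holds for every element of $H=\langle A\rangle$. Thus all elements of $H_x$ have multiplier $1$, so $H\ne T$. But $H$ is transitive on $\Omega$, contradicting (S3). ∎

**Lemma 4.** *The number $e$ is even.*

*Proof.* If every $X_\theta$ killed $B$, each $B_{xy}$ would be a multiple of $\sum_{u\in F}u$. Then $m=k$ and $d=1$, contrary to Lemma 3. So some $X_\theta$ kills $A$.

The monomial representation affording $X_\theta$ is defined over the ring of integers of a cyclotomic field. Reduce it modulo a prime above $2$, and extend scalars to $\overline{\mathbb F}_2$. Its Brauer character is real, so its multiset of composition factors is invariant under duality. Its dimension $n$ is odd, so it has a self-dual composition factor $L$ of odd dimension.

Fong's lemma [9] says that such an $L$ is trivial. We recall the proof. The module $L$ has a nondegenerate invariant bilinear form $b$. This form is unique up to scalars, and hence symmetric in characteristic $2$. It is not alternating, as $\dim L$ is odd. So $v\mapsto\sqrt{b(v,v)}$ is a nonzero invariant linear functional on the irreducible module $L$.

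Now $\sum_{a\in A}a$ acts as zero on the representation, and hence on the trivial factor $L$. So $|A|=edn$ is even. Since $dn$ is odd, $e$ is even. ∎

## 6. Proof of the theorem

Since $e\ge2$, we have $|B|\le mq^2/2$. So (11) gives $\mathrm{St}[B]>|B|$. By (5),
$$Z_\psi[B]>W[B]\ge0,\qquad Y_\varphi[B]>-W[B].$$
By Lemma 1, **every $Z_\psi$ kills $A$**. If $W[B]=0$, then every $Y_\varphi$ kills $A$ as well. If $W[B]>0$, then both $W_1$ and $W_2$ kill $A$.

Define the nonnegative numbers
$$\eta=\frac1{|A|}\sum_Y Y[A],\qquad w=\frac{W[A]}{|A|},$$
where the sum runs over the distinct characters $Y$. We have just shown that **$\eta=0$ or $w=0$**.

Apply the first formula of (2) to $A$, divide by $|A|$, and use (7) and (10). This gives
$$\frac{mq^2}{e}=1+\frac{(m-1)n}{2}+kn_-\eta+\frac{rk}{2}\,w.\tag{12}$$
The integer $m$ is odd. If $m\ge3$, the right side of (12) exceeds $mq^2/3$. Therefore
$$m=1\quad\text{or}\quad e=2.\tag{13}$$

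### Case 1: $\eta=0$

The inequality in (2), applied to $A$ at an element of type $K_-$, gives $w\le1$. If $e=2$, then (12) becomes
$$q^2-m-1=rkw.$$
The left side is at least $qk$, because $m\le k$. The right side is at most $rk<qk$. So $e\ne2$, and $m=1$ by (13).

By (10), every $X_\theta$ now kills $A$. So $W_1$ and $W_2$ are the only nontrivial irreducible characters that can fail to kill $A$.

Put $\delta=|A|/|T|=1/|B|$ and $f=\mathbf 1_A-\delta$. By Fourier inversion, $f$ is a linear combination of matrix coefficients of the self-dual representation with character $W$. Hence $f^3$ is a linear combination of matrix coefficients of its tensor cube. By (6), that cube has no trivial constituent. Therefore
$$0=\frac1{|T|}\sum_{g\in T}f(g)^3=\delta(1-\delta)(1-2\delta).$$
Since $0<\delta<1$, this forces $|B|=2$.

As $W\ge-r$, inequality (1) gives $W[B]\ge rk-r>0$. So $W_1$ and $W_2$ also kill $A$. Then $A=T$, contradicting $|B|>1$.

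### Case 2: $w=0$

Now $A$ is killed by $\mathrm{St}$, $W_1$, $W_2$ and all $Z_\psi$. Taking traces, each of these characters sums to zero over $A$.

Recall that $1\in A$. Let $N_2$ and $N_4$ be the numbers of elements of $A$ of orders $2$ and $4$. By (9),
$$N_2+N_4=(e-1)n,$$
which is odd. Summing $W_1-W_2$ over $A$ shows that $A$ meets the two classes of elements of order $4$ equally often. So $N_4$ is even and **$N_2$ is odd**.

Sum (4) over $A$ and divide by $n_-$ to obtain
$$edn_+=-kn_++(r+1)N_2+N_4.$$
Substituting $N_2+N_4=(e-1)n_+n_-$ gives
$$rN_2=n_+\big(e(d-1)+(e-1)r-(e-2)q\big).$$
The numbers $N_2$, $n_+$ and $e-1$ are odd, $r$ is a power of $2$, and $2r\mid q$. Hence
$$2r\mid e(d-1).\tag{14}$$

Suppose that $e=2$. Then $d\equiv1\pmod r$, so $d\ge r+1$ by Lemma 3. Also $dm=q-1\equiv-1\pmod r$, so $m\ge r-1$. Thus
$$q-1=dm\ge r^2-1=2q-1,$$
which is false.

By (13), we therefore have $m=1$ and $d=q-1$. Since $q-2$ is twice an odd number, (14) gives $r\mid e$. So
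$$|B|\le q^2/r.$$
By (10), every $X_\theta$ kills $A$. Since $A\ne T$, some $Y_\varphi$ does not kill $A$, and so
$$Y_\varphi[B]=0.\tag{15}$$

If $q\ge32$, then $8\le r\le q/4$. Hence $|B|\le q^2/8$ and $kn_->q^2/2$. Since $Y_\varphi\ge-4$, inequality (1) gives
$$Y_\varphi[B]\ge kn_--4(|B|-1)>0,$$
contradicting (15).

If $q=8$, then $|B|\le16$. Since $n_+=13$ is prime, the three characters $Y$ are Galois conjugate. By (15), all three satisfy $Y[B]=0$. Their sum is the class function
$$\Sigma=(105,\,9,\,-3,\,0,\,1,\,0).$$
But (1) gives $\Sigma[B]\ge105-3\cdot15>0$, again a contradiction.

Both cases are impossible, so $T\times T$ is separating. The other assertions follow because separation implies synchronisation and passes to overgroups. ∎

## 7. Consequences

**Corollary 5.** *Let $\Gamma$ be a Cayley graph of $T=\mathrm{Sz}(q)$, $q\ge8$, whose connection set is a union of conjugacy classes. Suppose that $\Gamma$ is neither complete nor edgeless. Then $\alpha(\Gamma)\,\omega(\Gamma)<|T|$. Consequently the chromatic number of $\Gamma$ exceeds its clique number, and some maximum clique is disjoint from some maximum stable set.*

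*Proof.* The group $T\times T$ acts on $\Gamma$ by automorphisms. Let $A$ be a maximum clique and $B$ a maximum stable set. Both have size at least $2$, and every translate of $A$ meets $B$ at most once. The average size of these intersections is $|A||B|/|T|$, so $|A||B|\le|T|$. The theorem excludes equality. Hence some translate of $A$ misses $B$, and the chromatic number is at least $|T|/|B|>|A|$. ∎

**Corollary 6.** *Let $T=\mathrm{Sz}(q)$, $q\ge8$, and let $1<H<T$ be any subgroup. Then no subset of $T$ is sharply transitive on $T/H$.*

*Proof.* A sharply transitive set $A$ would satisfy $|A||H|=|T|$, and no nonidentity element of $A^{-1}A$ would be conjugate into $H$. By Lemma 1, this contradicts the theorem. ∎
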